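\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}

\newcommand{\Ou}{\mathcal O}
\newcommand{\Py}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\hA}{\widehat A}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ant}{\mathrm{ant}}

\title{Albanese maps and abundance over imperfect fields\\ via the absolute Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regular projective variety $X$ over a field of characteristic $p>0$ may become non-normal, or even non-reduced, when the ground field is extended. We show that two basic structure theorems survive this phenomenon in every dimension. If $-K_X$ is nef and the ground field is separably closed, then the Albanese morphism is surjective, has connected fibers and becomes Zariski locally trivial after an isogeny. If $K_X$ or $-K_X$ is numerically semiample, then it is semiample. In particular, a numerically trivial canonical divisor is torsion. This answers both parts of a question of Fan and Zhang. The results extend to strongly $F$-regular pairs, and the method also gives information on every fiber of a flat family with regular total space.
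\end{abstract}

\section{Introduction}

The Albanese morphism of a complex projective manifold with nef anticanonical divisor is surjective, by a theorem of Zhang \cite{Zh}, and locally trivial, by a theorem of Cao \cite{Cao}. When the canonical divisor is numerically trivial, it is torsion and the Albanese morphism becomes a product after an isogeny (see Kawamata \cite{Ka}). In birational geometry these results are applied above all to generic fibers, for instance to those of Iitaka fibrations.

In characteristic $p>0$ such a generic fiber lives over an imperfect field, where regularity is much weaker than smoothness. For $p\geq 3$, the hypersurface
\[
t_1x_1^p+\cdots+t_px_p^p=0
\]
in $\Py^{p-1}$ over $\mathbb F_p(t_1,\ldots,t_p)$ is regular and has trivial canonical sheaf. Over the algebraic closure it is a hyperplane counted $p$ times. So theorems over algebraically closed fields apply neither to this base extension, which is not reduced, nor usefully to its reduction, which has a different canonical class.

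Over an algebraically closed field of characteristic $p$ the picture is now well understood. Patakfalvi and Zdanowicz \cite{PZ} and Ejiri \cite{Ej} proved splitting theorems under hypotheses which force the geometric generic fiber of the Albanese morphism to be strongly $F$-regular. Ejiri and Patakfalvi \cite{EP} proved surjectivity without such hypotheses. Recently Fan and Zhang \cite{FZ} did the same for local triviality and for the semiampleness of a numerically semiample anticanonical divisor. For regular surfaces over imperfect fields we refer to Chen, Wang and Zhang \cite{CWZ}. In Question 3 of \cite{FZ} the following is asked about a regular projective variety $X$ over an imperfect field $K=H^0(X,\Ou_X)$ with $-K_X$ nef.
\begin{itemize}
\item If $-K_X$ is numerically semiample, is it semiample?
\item If $K$ is separably closed, does the Albanese morphism become Zariski locally trivial after an isogeny?
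\end{itemize}

The known proofs have two parts. One first shows that certain direct images are numerically flat, by using a determinant divisor on a fiber power, and then one deduces isotriviality. As pointed out in \cite{FZ}, the first part needs $X\times_K\cdots\times_KX$ to be $F$-regular. In the example above this product is not even reduced once it has enough factors.

We answer both questions affirmatively by dividing the first part between two different varieties. The determinant divisor is used on the normalization of $(X_{\overline K})_{\red}$, whose singularities we do not control. There it only shows that a certain divisor is effective. Effectivity descends to $X$, and on $X$ the absolute Frobenius morphism turns it into nefness. The work therefore has three steps.
\begin{enumerate}
\item To prove that, when the anticanonical divisor is nef, an effective divisor which is ample relative to an abelian variety is nef.
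\item To deduce that twisting a suitable polarization of $X$ by $\Pic^0$ does not change the polarized variety.
\item To extract from this the action of a semi-abelian variety defined over $K$, and to read off the structure of $X$.
\end{enumerate}

Our results hold under the following hypothesis.
\begin{itemize}
\item[$(*)$] $K$ is a field of characteristic $p>0$ and $X$ is a normal projective variety over $K$ with $H^0(X,\Ou_X)=K$. Either $X$ is regular and $\Delta=0$, or $[K:K^p]<\infty$ and $(X,\Delta)$ is a strongly $F$-regular pair.
\end{itemize}
There is no condition on $X_{\overline K}$, on $p$, or on the Cartier index of $K_X+\Delta$.

Section \ref{s2} carries out the first step (Theorem \ref{effnef}). The combination of Frobenius traces, Castelnuovo--Mumford regularity and multiplication maps used there follows \cite{Pa}, \cite{Ej} and \cite[\S3.2]{FZ}. The argument with the nef threshold is modeled on one in \cite{PZ}.

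Section \ref{s3} carries out the second step (Theorem \ref{twists}). We take from \cite{FZ} the idea of working with the Poincar\'e bundle on $X\times\hA$. The determinant divisor goes back to Viehweg and is used for this problem in \cite{Cao} and \cite{Ej}. The obstacle described above is removed in Proposition \ref{key}.

The third step occupies Sections \ref{s4} and \ref{s5}, where we prove the following under $(*)$.
\begin{itemize}
\item[{\bf A.}] If $K$ is separably closed and $-(K_X+\Delta)$ is nef, then the Albanese morphism $f\colon X\to A$ is surjective and flat, satisfies $f_*\Ou_X=\Ou_A$, and becomes Zariski locally trivial after an isogeny $A'\to A$ (Theorems \ref{homog} and \ref{alb}).
\item[{\bf B.}] If $K_X+\Delta$ or $-(K_X+\Delta)$ is numerically equivalent to a semiample $\Q$-divisor, then it is semiample. In the second case, with $K$ separably closed, $X\times_AA'\simeq X_0\times A'$ for a suitable isogeny, where $X_0=f^{-1}(0)$ (Theorems \ref{torsion} and \ref{semiample}).
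\end{itemize}
Both statements apply to the generic fiber of any fibration with smooth total space and the corresponding numerical property. We close with Theorem \ref{fibers}, which shows that in a flat family the homogeneity behind {\bf A} persists on all fibers, including the reducible and non-reduced ones.

\section{Positivity over abelian schemes}\label{s2}

In this section $K$ is a field of characteristic $p>0$ with $[K:K^p]<\infty$. A variety is an integral separated scheme of finite type over $K$, not necessarily geometrically reduced. The absolute Frobenius morphism $F$ of a variety is then finite. For a normal variety $Y$ we write $\omega_Y=\Ou_Y(K_Y)$ for its canonical sheaf. Since $\operatorname{Hom}_K(F_*K,K)\simeq F_*K$, duality provides a trace map $F_*\omega_Y\to\omega_Y$. We call a $\Q$-divisor \emph{$\Q$-effective} if it is $\Q$-linearly equivalent to an effective one.

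\subsection{Stable images of the trace}

\begin{defn}
A pair $(Y,\Delta)$ consists of a normal variety $Y$ and an effective $\Q$-divisor $\Delta$ such that $K_Y+\Delta$ is $\Q$-Cartier. It is strongly $F$-regular if, for every effective divisor $E$, the map $\Ou_Y\to F^e_*\Ou_Y(\lfloor p^e\Delta\rfloor+E)$ splits locally for all $e\gg0$.
\end{defn}

\begin{Remark}\label{standard}
We use the following standard facts (see \cite[\S\S2--3]{HW}).
\begin{enumerate}
\item A regular variety with $\Delta=0$ is strongly $F$-regular. The property is preserved by pull-back along smooth morphisms, by separable algebraic extensions of $K$, and by passing to generic fibers.
\item If $(Y,\Delta)$ is strongly $F$-regular and $\Gamma$ is an effective Cartier divisor, then $(Y,\Delta+\delta\Gamma)$ is strongly $F$-regular for small $\delta>0$.
\item A strongly $F$-regular pair is klt, that is, all its log discrepancies are positive. In particular $\lfloor\Delta\rfloor=0$.
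\end{enumerate}
\end{Remark}

\begin{defn}
Let $\Lambda$ be a $\Q$-divisor on a normal variety $Y$ and put $\mathcal S_e=\Ou_Y(K_Y+\lceil p^e\Lambda\rceil)$. The trace induces maps $F_*\mathcal S_{e+1}\to\mathcal S_e$. We denote by $\sigma(\Lambda)\subset\mathcal S_0$ the intersection of the images of the compositions $F^e_*\mathcal S_e\to\mathcal S_0$.
\end{defn}

By the projection formula, $\sigma(\Lambda+M)=\sigma(\Lambda)(M)$ for every Cartier divisor $M$.

\begin{lemm}\label{sigma}
If $(Y,\Delta)$ is strongly $F$-regular, then $\sigma(-K_Y-\Delta)=\Ou_Y$ and $\sigma(-\Delta)=\sigma(0)=\omega_Y$.
\end{lemm}
\begin{proof}
Apply $\mathcal Hom(-,\Ou_Y)$ and $\mathcal Hom(-,\omega_Y)$ to the locally split maps $\Ou_Y\to F^e_*\Ou_Y(\lfloor p^e\Delta\rfloor)$ and $\Ou_Y\to F^e_*\Ou_Y$. By duality the resulting surjections are the trace maps in question.
\end{proof}

\subsection{A criterion for nefness}

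Let $S$ be an affine variety, possibly $\spec K$. Let $\cA\to S$ be an abelian scheme of relative dimension $g$ with a relatively very ample divisor $H$, and let $\pi\colon Y\to\cA$ be a projective morphism from a normal variety. We do not assume that $\pi$ is flat or surjective. For an integer $\ell>0$ prime to $p$, let $\pi_\ell\colon Y_\ell\to\cA$ be the base change of $\pi$ by the \'etale morphism $[\ell]$, and let $\mu_\ell\colon Y_\ell\to Y$ be the projection.

Recall that $[\ell]^*H\equiv\ell^2H$ over $S$. Notice also that, if $N$ is $\pi$-ample and nef over $S$, then $N+\varepsilon\pi^*H$ is ample over $S$ for every $\varepsilon>0$. Indeed, it is a convex combination of $N$ and a relatively ample divisor $N+T\pi^*H$ with $T\gg0$.

\begin{prop}\label{gg}
Let $\Lambda$ be a $\Q$-Cartier $\Q$-divisor and $L$ be a $\pi$-ample Cartier divisor on $Y$. There is an integer $m_0$ with the following property. Let $m\geq m_0$ and $\lambda\in\mathbb R$ be such that $mL+\Lambda+\lambda\pi^*H$ is nef over $S$, and put $c_\ell=\lfloor\lambda\ell^2\rfloor+g+1$. Then
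\[
[\ell]^*\pi_*\big(\sigma(\Lambda)(mL)\big)\otimes\Ou(c_\ell H)
\quad\text{and}\quad
\mu_\ell^*\big(\sigma(\Lambda)(mL)\big)\otimes\pi_\ell^*\Ou(c_\ell H)
\]
are globally generated for every $\ell$ prime to $p$.
\end{prop}
\begin{proof}
Choose $a,b\geq1$ such that $N=(p^{a+b}-p^a)\Lambda$ is Cartier. Then $\mathcal S_{a+b}=\mathcal S_a(N)$, and the maps $F^{jb}_*\mathcal S_{a+jb}\to\mathcal S_a$ are the iterates of $F^b_*(\mathcal S_a(N))\to\mathcal S_a$. The images of the iterates of such a map on a coherent sheaf stabilize, by a lemma of Gabber \cite[Proposition 2.14]{BB}. If $\mathcal G$ is the stable image, we obtain surjections
\[
F^a_*\mathcal G\to\sigma(\Lambda)\quad\text{and}\quad F^b_*(\mathcal G(N))\to\mathcal G,
\]
whose kernels we call $\mathcal K_1$ and $\mathcal K_2$. By relative Fujita vanishing \cite[Theorem 1.5]{Ke} there is $m_0$ such that $R^1\pi_*\mathcal K_i(mL+N')=0$ for $i=1,2$, for $m\geq m_0$ and for every $\pi$-nef Cartier divisor $N'$. We enlarge $m_0$ so that $mL+\Lambda$ is $\pi$-ample and $\sigma(\Lambda)(mL)$ is $\pi$-generated for $m\geq m_0$. It is then enough to treat the first sheaf.

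Consider the Cartier divisors
\[
M_j=p^amL+(p^{a+jb}-p^a)(mL+\Lambda),
\]
which satisfy $M_{j+1}=p^bM_j+N$. By the choice of $m_0$, the maps
\[
F^a_*\pi_*\mathcal G(M_0)\to\pi_*\big(\sigma(\Lambda)(mL)\big),\qquad F^b_*\pi_*\mathcal G(M_{j+1})\to\pi_*\mathcal G(M_j)
\]
are surjective. Put $e=a+jb$ and $\mathcal F_j=\pi_{\ell*}\mu_\ell^*\mathcal G(M_j)$. Since $F_*$ commutes with \'etale pull-back, $[\ell]^*\pi_*(\sigma(\Lambda)(mL))$ is a quotient of $F^e_*\mathcal F_j$ for every $j$.

If $i>\lambda\ell^2$ is an integer, then $N_i=\mu_\ell^*(mL+\Lambda)+i\pi_\ell^*H$ is ample, and
\[
\mu_\ell^*M_j+p^ei\,\pi_\ell^*H=p^a(m\mu_\ell^*L+i\pi_\ell^*H)+(p^e-p^a)N_i.
\]
Serre vanishing, over $\cA$ and over $S$, gives for $j\gg0$ and $k>0$
\[
H^k\big(\cA,F^e_*\mathcal F_j\otimes\Ou(iH)\big)=H^k\big(Y_\ell,\mu_\ell^*\mathcal G(M_j)\otimes\pi_\ell^*\Ou(p^eiH)\big)=0.
\]
We apply this to $i=c_\ell-1,\ldots,c_\ell-g$. Cohomology on $\cA$ vanishes in degrees above $g$, so $F^e_*\mathcal F_j\otimes\Ou(c_\ell H)$ is $0$-regular for $j\gg0$. Hence it is globally generated, and so is its quotient.
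\end{proof}

\begin{cor}\label{nefimage}
Suppose that $\lambda=0$ in Proposition \ref{gg} and that $\pi_*(\sigma(\Lambda)(mL))$ is a vector bundle. Then this bundle is nef on every geometric fiber of $\cA\to S$.
\end{cor}
\begin{proof}
Let $c\colon C\to\cA_s$ be a morphism from a smooth projective curve and let $Q$ be an invertible quotient of the pull-back of the bundle. After a finite cover of $C$ the map $c$ lifts through $[\ell]$. Hence $\deg Q\geq-(g+1)\ell^{-2}\deg c^*H$ for every $\ell$, and $\deg Q\geq0$.
\end{proof}

\begin{thm}\label{effnef}
Suppose that $(Y,\Delta)$ is strongly $F$-regular and that $-(K_Y+\Delta)$ is nef over $S$. Then every $\pi$-ample and $\Q$-effective $\Q$-Cartier divisor $L$ is nef over $S$.
\end{thm}
\begin{proof}
We may assume that $L$ is an effective Cartier divisor. Let $t\geq0$ be the least real number such that $L+t\pi^*H$ is nef over $S$. Choose a rational $\delta\in(0,1)$ such that $(Y,\Delta+\delta L)$ is strongly $F$-regular, and put $\Lambda=-(K_Y+\Delta+\delta L)$. Then $\sigma(\Lambda)=\Ou_Y$ by Lemma \ref{sigma}.

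Fix $m\gg0$ and put $\lambda=(m-\delta)t$. The divisor
\[
mL+\Lambda+\lambda\pi^*H=-(K_Y+\Delta)+(m-\delta)(L+t\pi^*H)
\]
is nef over $S$. By Proposition \ref{gg}, $m\mu_\ell^*L+c_\ell\pi_\ell^*H$ is globally generated, so $mL+c_\ell\ell^{-2}\pi^*H$ is nef over $S$. Letting $\ell\to\infty$ we get $mt\leq(m-\delta)t$. Thus $t=0$.
\end{proof}

\section{The Poincar\'e family of polarizations}\label{s3}

In this section $K$ is separably closed with $[K:K^p]<\infty$, and $k=\overline K$. We fix a pair $(X,\Delta)$ satisfying $(*)$, of dimension $n\geq1$, with $-(K_X+\Delta)$ nef.

\subsection{The geometric normalization}

Let $Y$ be the normalization of $(X_k)_{\red}$ and let $\nu\colon Y\to X$ be the natural map. For every sufficiently large finite extension $K'|K$ we have $Y=Y'\times_{K'}k$, where $Y'$ is the normalization of $(X_{K'})_{\red}$. The morphism $Y'\to X$ is finite and purely inseparable. The first part of the next lemma is due to Tanaka \cite{Ta}, and we recall the argument.

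\begin{lemm}\label{descent}
\begin{enumerate}
\item There is an effective Weil divisor $E$ on $Y$ with $K_Y+E\sim\nu^*K_X$.
\item Let $T$ be a smooth projective variety over $K$ and let $M$ be a $\Q$-Cartier divisor on $X\times T$. If the pull-back of $M$ to $Y\times_kT_k$ is $\Q$-effective, then so is $M$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) By induction it suffices to treat a normal projective variety $W$ and an extension $K(t^{1/p})|K$. If $t$ is a $p$-th power in $K(W)$, then $t^{1/p}\in H^0(W,\Ou_W)$. The reduced base change is then $W$ itself, with the same canonical sheaf. Otherwise the base change is integral. Over the regular locus of $W$ it is Gorenstein, with canonical sheaf pulled back from $W$, and we take for $E$ the conductor of its normalization.

(2) A non-zero section of a multiple of $M$ is defined on $Y'\times_KT$ for some $K'$. We take its norm along the finite surjective morphism from this variety to the normal variety $X\times T$.
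\end{proof}

\subsection{Numerically flat direct images}

Let $f\colon X\to A$ be any morphism to an abelian variety of dimension $g\geq1$. Let $\hA$ be the dual abelian variety, $P$ the normalized Poincar\'e divisor, $H$ a very ample divisor on $\hA$ and $B$ an ample divisor on $X$. We write $\pi$ for all projections to $\hA$, and we omit pull-backs by the other projections from the notation. The divisor
\[
\cB=B+(f\times1)^*P
\]
on $X\times\hA$ is $\pi$-ample. The pair $(X\times\hA,\Delta)$ is strongly $F$-regular and its anti-log-canonical divisor $-(K_X+\Delta)$ is nef, so Theorem \ref{effnef} applies to it. Since $k|K$ is purely inseparable, every divisor on $\hA_k$ has a multiple defined over $K$.

\begin{prop}\label{key}
There is a $\Q$-divisor $D$ on $\hA$ such that $\cB-\pi^*D$ is nef and has top self-intersection zero on $Y\times C$, for every morphism $C\to\hA_k$ from a smooth projective curve.
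\end{prop}
\begin{proof}
For $j\gg0$, the direct image $W_j$ of $\Ou(j\cB)$ under $Y\times\hA_k\to\hA_k$ is a vector bundle of some rank $r_j>0$, and the higher direct images vanish. Put $D_j=\frac1{jr_j}\det W_j$. We first show that $\cB-\pi^*D_j$ is nef.

Write $r=r_j$ and $L=j(\cB-\pi^*D_j)$. Let $t\geq0$ be the least real number such that $L+t\pi^*H$ is nef. It is the same on $X\times\hA$ and on $Y\times\hA_k$. Suppose that $t>0$.

On the normal variety $Z=Y^r\times\hA_k$, let $L_Z$ be the sum of the $r$ pull-backs of $L$. It is a $\pi$-ample Cartier divisor, and $L_Z+rt\,\pi^*H$ is nef. By the K\"unneth formula, $\pi_*\Ou(L_Z)=W_j^{\otimes r}\otimes(\det W_j)^{-1}$. So the inclusion $\det W_j\subset W_j^{\otimes r}$ defines an effective Cartier divisor $\Gamma\sim L_Z$.

The variety $Z$ is smooth at the generic point $\xi$ of the diagonal $Y\times\hA_k\subset Z$. Choose a rational $\delta\in(0,1)$ such that $(Z,\delta\Gamma)$ is strongly $F$-regular in a neighborhood of $\xi$. By Lemma \ref{sigma}, the inclusion $\sigma(-\delta\Gamma)\subset\omega_Z$ is an equality at $\xi$.

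We apply Proposition \ref{gg} over $k$ with $\Lambda=-\delta\Gamma$, a fixed $m\gg0$ and $\lambda=(m-\delta)rt$. Here $\mu_\ell=1\times[\ell]$ preserves the diagonal. We obtain a section of
\[
\omega_Z\big(m\mu_\ell^*L_Z+c_\ell\pi^*H\big)
\]
which does not vanish at $\xi$. Restricting it to the diagonal over the smooth locus of $Y$, we see that $rK_Y+rm\,\mu_\ell^*L+c_\ell\pi^*H$ is $\Q$-effective on $Y\times\hA_k$. By Lemma \ref{descent}(1) this remains true with $\nu^*(K_X+\Delta)$ in place of $K_Y$.

Since $-(K_X+\Delta)$ is nef, $rm\,\mu_\ell^*L+c_\ell\pi^*H$ is pseudo-effective. Therefore $L+t_\ell\pi^*H$ is pseudo-effective on $Y\times\hA_k$, where
\[
t_\ell=\frac{c_\ell}{rm\ell^2}\longrightarrow\Big(1-\frac{\delta}{m}\Big)t .
\]
Take $\ell\gg0$ and a rational number $t'$ with $t_\ell<t'<t$. As $L+T\pi^*H$ is ample for $T\gg0$, the divisor $L+t'\pi^*H$ is big on $Y\times\hA_k$. By Lemma \ref{descent}(2) it is $\Q$-effective on $X\times\hA$, and by Theorem \ref{effnef} it is nef. This contradicts the definition of $t$. Hence $t=0$, as claimed.

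Now let $C\to\hA_k$ be as in the statement. Comparing leading terms in
\[
\chi(Y\times C,j\cB)=\deg W_j|_C+r_j\,\chi(\Ou_C),\qquad r_j=\chi(Y,jB),
\]
we find
\begin{equation}\label{limit}
\lim_{j\to\infty}D_j\cdot C=\frac{(\cB^{n+1}\cdot Y\times C)}{(n+1)(B^n\cdot Y)}\in\Q .
\end{equation}
So the numerical classes of the $D_j$ converge to the class of a $\Q$-divisor $D$. The divisor $\cB-\pi^*D$ is nef, being a limit of nef divisors, and (\ref{limit}) says that its top self-intersection on $Y\times C$ is zero.
\end{proof}

A vector bundle is \emph{numerically flat} if it and its dual are nef. Tensor products, and hence exterior powers, of nef bundles are nef \cite{Ba}. From now on $L$ is a positive multiple of $\cB-\pi^*D$ in which the denominators of $D$ are cleared, and $V_m=\pi_*\Ou_{X\times\hA}(mL)$.

\begin{prop}\label{flat}
For $m\gg0$ the sheaf $V_m$ is a numerically flat vector bundle.
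\end{prop}
\begin{proof}
It is a vector bundle because $\pi$ is flat and $L$ is $\pi$-ample. It is nef by Corollary \ref{nefimage} with $\Lambda=-(K_X+\Delta)$.

Let $C\subset\hA$ be a smooth curve over $K$ cut out by $g-1$ members of $|H|$, and let $c\in C(K)$. Suppose that $\deg V_m|_C>0$. Then $[\ell]^*V_m|_C$ has degree $\ell^2\deg V_m|_C$, so by Riemann--Roch it has a non-zero section vanishing at $c$ when $\ell\gg0$. Let $L'$ be the pull-back of $L$ to the variety $X\times C$ by $1\times[\ell]$. Then $mL'-X\times\{c\}$ is linearly equivalent to an effective divisor. By Proposition \ref{key}, $L'$ is nef and $L'^{\,n+1}=0$. Hence
\[
0\leq L'^{\,n}\cdot\big(mL'-X\times\{c\}\big)=-L'^{\,n}\cdot(X\times\{c\})<0,
\]
which is absurd.

Thus the nef divisor $\det V_m$ has degree zero on $C$, and so it is numerically trivial. If $r$ is the rank of $V_m$, then $V_m^\vee\simeq\bigwedge^{r-1}V_m\otimes(\det V_m)^{-1}$ is nef.
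\end{proof}

\subsection{Automorphisms realizing the twists}

\begin{lemm}\label{tannaka}
Let $V$ be a projective scheme and $T$ be an abelian variety over an algebraically closed field. Let $M$ be a divisor on $V\times T$ which is ample for the projection $\pi$ to $T$, and suppose that $\pi_*\Ou(mM)$ is numerically flat for $m\gg0$. Let $\mathcal J\subset\Ou_V$ be an ideal. Suppose that for infinitely many $d$ there is a map $\mathcal E\to\pi_*\Ou(dM)$ from a nef vector bundle such that $\pi^*\mathcal E\to\Ou(dM)$ has image $\mathcal J(dM)$.

Then there is $d>0$ such that, for every closed point $\alpha\in T$, some automorphism $h$ of $V$ preserves $\mathcal J$ and satisfies $h^*\Ou(dM_0)\simeq\Ou(dM_\alpha)$.
\end{lemm}
\begin{proof}
Let $u$ be a map of generic rank $s$ from a nef bundle to a numerically flat one. Then $\bigwedge^su$ is a non-zero section of a bundle with nef dual. It has no zeros, as one sees by restricting to curves. So the image of $u$ is a subbundle, and it is numerically flat.

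Take a large $d$ as in the hypothesis, put $U=\pi_*\Ou(dM)$, and let $J\subset U$ be the image of $\mathcal E$. Each $V\times\{\alpha\}$ is embedded in $\Py(U(\alpha))$. For $m\gg0$ it is cut out by the fiber at $\alpha$ of the subbundle $I=\ker(\operatorname{Sym}^mU\to\pi_*\Ou(mdM))$.

Numerically flat bundles on $T$ form a Tannakian category, and every closed point gives a fiber functor \cite{La}. On the subcategory generated by $U$, any two fiber functors are isomorphic, because the ground field is algebraically closed \cite[Theorem 3.2]{DM}. We obtain an isomorphism $U(0)\to U(\alpha)$ carrying $I(0)$ to $I(\alpha)$ and $J(0)$ to $J(\alpha)$. It induces the required $h$.
\end{proof}

Fix an integer $a>0$ such that $a(K_X+\Delta)$ is Cartier. Let $\mathcal J\subset\Ou_X$ be the image of
\begin{equation}\label{J}
\omega_X^{\otimes a}\otimes\Ou_X(-a(K_X+\Delta))\longrightarrow\Ou_X(-a\Delta)\subset\Ou_X .
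\end{equation}
The divisorial part of the subscheme defined by $\mathcal J$ is $a\Delta$.

\begin{thm}\label{twists}
Let $\Omega\supset K$ be an algebraically closed field. There is an ample line bundle $\mathcal M$ on $X$ such that, for every $\alpha\in\Pic^0(A_\Omega)$, some automorphism $h$ of $X_\Omega$ preserves $\mathcal J$ and satisfies $h^*\mathcal M\simeq\mathcal M\otimes f^*\alpha$.
\end{thm}
\begin{proof}
For $m\gg0$ the sheaves $\omega_X(mL)$ and $\Ou(mL-a(K_X+\Delta))$ on $X\times\hA$ are $\pi$-generated, and their direct images $\mathcal E_1$ and $\mathcal E_2$ are vector bundles. These are nef by Lemma \ref{sigma} and Corollary \ref{nefimage}, applied with $\Lambda=0$ and with $\Lambda=-(a+1)(K_X+\Delta)$.

By (\ref{J}) there is a map $\mathcal E_1^{\otimes a}\otimes\mathcal E_2\to V_{(a+1)m}$ which generates $\mathcal J((a+1)mL)$. In view of Proposition \ref{flat}, Lemma \ref{tannaka} applies to $L$. For some $d'>0$ the restriction of $\Ou(dL)$ to $X_\Omega\times\{\alpha\}$ is $\Ou(d'B)\otimes f^*\alpha^{d'}$. Since $[d']$ is surjective on $\hA$, we can take $\mathcal M=\Ou_X(d'B)$.
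\end{proof}

\section{The structure of morphisms to abelian varieties}\label{s4}

The automorphisms just found are defined over an algebraically closed field, and the reduced part of a group scheme need not descend to an imperfect field. We use instead the anti-affine part.

For a group scheme $N$ of finite type over a field, let $N_{\ant}$ be the kernel of $N\to\spec H^0(N,\Ou_N)$. It is smooth, connected and commutative, and its global functions are constant. The quotient $N/N_{\ant}$ is affine, and the formation of $N_{\ant}$ commutes with field extensions \cite[III.3.8]{DG}. In characteristic $p$, the group $N_{\ant}$ is a semi-abelian variety, that is, an extension of an abelian variety by a torus \cite[Proposition 2.2]{Br}.

We also need the following consequence of the rigidity lemma \cite[Proposition 6.1]{GIT}. Suppose that a smooth connected group $G$ acts on a proper scheme $V$ whose global functions are constant, and let $f\colon V\to A$ be a morphism to an abelian variety. Then $f(\gamma x)=f(x)+\rho(\gamma)$ for a homomorphism $\rho\colon G\to A$.

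\begin{lemm}\label{orbit}
Let $V$ be a connected projective scheme over an uncountable algebraically closed field, with an ideal $\mathcal J$, an ample line bundle $\mathcal M$ and a morphism $f\colon V\to A$ to an abelian variety. Suppose that for every $\alpha\in\Pic^0(A)$ there is $h\in\Aut(V,\mathcal J)$ with $h^*\mathcal M\simeq\mathcal M\otimes f^*\alpha$. Let $G=\Aut^0(V,\mathcal J)_{\ant}$, and let $\rho\colon G\to A$ be defined by its action on $V_{\red}$. Then $f(V_{\red})$ is a coset of $\rho(G)$.
\end{lemm}
\begin{proof}
The group $G'=\Aut^0(V,\mathcal J)_{\red}$ acts on $V_{\red}$, and $\rho(G')=\rho(G)$ because $G'/G$ is affine and connected. Put $\overline A=A/\rho(G)$. The induced morphism $\overline f\colon V_{\red}\to\overline A$ is $G'$-invariant, and we must show that it is constant. All line bundles below are restricted to $V_{\red}$.

Let $\Pi\subset\Pic(V_{\red})$ be the abelian variety $\overline f^*\Pic^0(\overline A)$. The elements $\gamma\in G'$ with $\varphi(\gamma):=\gamma^*\mathcal M\otimes\mathcal M^{-1}\in\Pi$ form a closed subgroup $N$, which we take reduced. The map $\varphi\colon N\to\Pi$ is a homomorphism, since $G'$ acts trivially on $\Pi$.

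We claim that $\varphi$ is surjective. The closed subset
\[
\{(h,\alpha)\;;\;h^*\mathcal M\simeq\mathcal M\otimes\overline f^*\alpha\}\subset\Aut(V,\mathcal J)\times\Pic^0(\overline A)
\]
maps onto the second factor and has countably many irreducible components. So the image of one of them contains a dense open subset. If $(h,\alpha)$ and $(h',\alpha')$ lie on this component, then $\gamma=h^{-1}h'$ belongs to $G'$ and $\varphi(\gamma)=\overline f^*(\alpha'\otimes\alpha^{-1})$. The claim follows. As $N/N_{\ant}$ is affine, we also have $\varphi(N_{\ant})=\Pi$.

Let $W$ be an irreducible component of a fiber of $\overline f$, with its reduced structure. The group $N_{\ant}$ preserves $W$ and the class of $\mathcal M|_W$. So it acts on $W$ through a homomorphism to $\operatorname{PGL}(H^0(W,\mathcal M^m))$ with $m\gg0$, and this homomorphism is trivial because its target is affine. Therefore $N_{\ant}$ acts trivially on $V_{\red}$, and $\Pi=0$. It follows that $\overline f$ contracts every curve, so it is constant.
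\end{proof}

\begin{Remark}\label{ffinite}
The case of $(*)$ in which $X$ is regular and $K$ is arbitrary reduces to the case $[K:K^p]<\infty$. Indeed, $X$ and any finite collection of divisors and morphisms descend to a finitely generated subfield $K_0$. If $K$ is separably closed, we replace $K_0$ by its separable closure in $K$. In either case $[K_0:K_0^p]<\infty$, and the model over $K_0$ is regular by faithfully flat descent. Nefness, numerical equivalence and semiampleness are unaffected by field extensions. We use this reduction in Theorems \ref{homog}, \ref{torsion} and \ref{semiample}, whose conclusions are stable under field extension.
\end{Remark}

\begin{thm}\label{homog}
Suppose that $(X,\Delta)$ satisfies $(*)$, that $K$ is separably closed and that $-(K_X+\Delta)$ is nef. Then there is a semi-abelian variety $G$ over $K$, acting faithfully on $X$ and preserving $\Delta$, with the following properties for every morphism $f\colon X\to A$ to an abelian variety.
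\begin{enumerate}
\item The morphism $f$ is equivariant for a homomorphism $\rho\colon G\to A$, and it maps $X$ onto a translate of $\rho(G)$ by a $K$-rational point.
\item If $f$ is surjective, then it is flat. Moreover there are an isogeny $A'\to A$ and an open cover $A'=\bigcup U_i$ with $U_i$-isomorphisms
\[
X_0\times U_i\simeq X\times_AU_i,\qquad X_0=f^{-1}(0),
\]
which identify $(a\Delta\cap X_0)\times U_i$ with the preimage of the subscheme $a\Delta$.
\item If in addition $G$ is an abelian variety, the cover can be taken to consist of $A'$ alone.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $\dim X\geq1$. Put $G=\Aut^0(X,\mathcal J)_{\ant}$. The group $G(K)$ preserves the divisorial part $a\Delta$ of $\mathcal J$. It is dense in the smooth group $G$, so $G$ preserves the subscheme $a\Delta$.

(1) Equivariance follows from rigidity, since $H^0(X,\Ou_X)=K$. By Theorem \ref{twists} and Lemma \ref{orbit}, the composition $X\to A/\rho(G)$ has finite image. So it factors through $\spec H^0(X,\Ou_X)=\spec K$. The corresponding fiber of $A\to A/\rho(G)$ is smooth, and hence has a $K$-rational point.

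(2) The maximal torus $T$ of $G$ is split, and $\rho$ induces a surjection of abelian varieties $G/T\to A$. Choose an abelian subvariety $A'\subset G/T$ mapping isogenously onto $A$. The $T$-torsor $G\to G/T$ has sections $s_i\colon U_i\to G$ over an open cover of $A'$. The required isomorphisms are
\[
(x,u)\longmapsto(s_i(u)\,x,\,u).
\]
Flatness descends along $A'\to A$.

(3) If $T$ is trivial, the section exists over all of $A'$.
\end{proof}

Over a separably closed field, the Albanese morphism $f\colon X\to A$ is the morphism to an abelian variety through which every other such morphism factors uniquely. It exists for every proper scheme with $H^0(X,\Ou_X)=K$ \cite{LS}.

\begin{thm}\label{alb}
Under the hypotheses of Theorem \ref{homog}, the Albanese morphism $f\colon X\to A$ is surjective and satisfies $f_*\Ou_X=\Ou_A$. In particular it is flat and becomes Zariski locally trivial after an isogeny.
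\end{thm}
\begin{proof}
Surjectivity follows from Theorem \ref{homog}(1) and the universal property. Let $W=\spec_A f_*\Ou_X$. It is a variety, finite over $A$, on which $G$ acts compatibly. The space $W_{\overline K}$ is irreducible and every orbit in it has dimension $\dim A$. So there is exactly one orbit.

We show that $W$ is geometrically reduced. Let $u\in K(W)$ be fixed by $G(K)$. The locus where $u$ is not regular is a proper closed subset stable under the dense subgroup $G(K)$, so it is empty. Hence $u\in H^0(W,\Ou_W)=K$. By Artin's theorem, a field is separable over the fixed field of any group of automorphisms. Thus $K(W)|K$ is separable.

Being geometrically reduced and homogeneous, $W$ is smooth, and so it has a $K$-rational point $w$. Then $W\simeq G/\operatorname{Stab}(w)$ is an abelian variety. By the universal property the finite morphism $W\to A$ has a section, and therefore it is an isomorphism.
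\end{proof}

\section{Abundance and applications to fibrations}\label{s5}

\subsection{Numerically trivial canonical divisors}

\begin{lemm}\label{pic}
Let $X$ be a normal projective variety over a separably closed field $K$ of characteristic $p$, and let $\mathcal N$ be a numerically trivial line bundle on $X$. Then a positive power of $\mathcal N$ is isomorphic to $f^*\beta$, for some morphism $f\colon X\to A$ to an abelian variety over $K$ and some $\beta\in\Pic^0(A)$.
\end{lemm}
\begin{proof}
On the normal variety $Y$ of Section \ref{s3}, a power of $\nu^*\mathcal N$ is algebraically trivial, and so it is pulled back from the Albanese variety of $Y$. Thus for a large $K'$ we have $\mathcal N^m|_{Y'}\simeq f'^*\beta'$, with $f'\colon Y'\to A'$ defined over $K'$ and $\beta'\in\Pic^0(A')$.

For a large power $q$ of $p$ we have $K'^q\subset K$ and $\Ou_{Y'}^q\subset\Ou_X$. Raising to the $q$-th power defines a morphism $\theta\colon X\to Y'$ whose composition with $Y'\to X$ is the $q$-th power Frobenius. Let $A$ and $\beta$ be the base changes of $A'$ and $\beta'$ along $K'\to K$, $c\mapsto c^q$. Then $f'\circ\theta$ induces a $K$-morphism $f\colon X\to A$ with $f^*\beta\simeq\mathcal N^{qm}$.
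\end{proof}

\begin{lemm}\label{notorus}
Suppose that $(X,\Delta)$ satisfies $(*)$, that $[K:K^p]<\infty$ and that $K_X+\Delta\equiv0$. Then every action of $\Gm$ on $X$ preserving $\Delta$ is trivial.
\end{lemm}
\begin{proof}
Since $X$ is normal, $\Pic(\Gm\times X)=\Pic(X)$, and so a very ample line bundle can be linearized. The complement of the zeros of an eigensection is the spectrum of a $\mathbb Z$-graded domain. If the action is not trivial, inverting a suitable homogeneous element gives a stable open subset $U\times\Gm\subset X$, with the action on the second factor.

After shrinking $U$, we may assume that $U$ is regular, that $\Delta$ does not meet this open subset, and that the inclusion extends to a birational morphism $c\colon U\times\Py^1\to X$. Let $a_0,a_\infty>0$ be the log discrepancies of the divisors $U\times\{0\}$ and $U\times\{\infty\}$ (Remark \ref{standard}). Taking degrees on the generic fiber of $U\times\Py^1\to U$, we get
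\[
-2=\deg c^*(K_X+\Delta)+(a_0-1)+(a_\infty-1).
\]
So $\deg c^*(K_X+\Delta)<0$, which contradicts $K_X+\Delta\equiv0$.
\end{proof}

\begin{thm}\label{torsion}
If $(X,\Delta)$ satisfies $(*)$ and $K_X+\Delta\equiv0$, then $K_X+\Delta\sim_\Q0$.
\end{thm}
\begin{proof}
We may assume that $K$ is separably closed with $[K:K^p]<\infty$. By Lemma \ref{notorus}, the group $G$ of Theorem \ref{homog} is an abelian variety. By Lemma \ref{pic}, $\mathcal N=\Ou_X(m(K_X+\Delta))\simeq f^*\beta$ for some $m>0$, $f\colon X\to A$ and $\beta\in\Pic^0(A)$. By Theorem \ref{homog}(1) we may assume that $\rho\colon G\to A$ is surjective.

The automorphism $(\gamma,x)\mapsto(\gamma,\gamma x)$ of $G\times X$ preserves the relative canonical sheaf over $G$ and the pull-back of $\Delta$. Hence $\mathcal N$ is $G$-linearized. Restricting to an orbit over $\overline K$, we find that $\rho^*\beta$ is trivial. Since $\rho$ is surjective, $\rho^*\colon\hA\to\widehat G$ has finite kernel. So $\beta$ is torsion.
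\end{proof}

\subsection{Numerically semiample canonical and anticanonical divisors}

The next proof applies Theorem \ref{torsion} to a generic fiber, so it uses imperfect fields even when $K$ is algebraically closed. For the canonical case in characteristic zero, see \cite{CKP}.

\begin{thm}\label{semiample}
Suppose that $(X,\Delta)$ satisfies $(*)$ and let $\epsilon\in\{1,-1\}$. If $\epsilon(K_X+\Delta)$ is numerically equivalent to a semiample $\Q$-divisor, then it is semiample.

If moreover $\epsilon=-1$ and $K$ is separably closed, then every surjective morphism $f\colon X\to A$ to an abelian variety satisfies $X\times_AA'\simeq X_0\times A'$ over $A'$, compatibly with $\Delta$, for some isogeny $A'\to A$.
\end{thm}
\begin{proof}
We may assume that $K$ is separably closed with $[K:K^p]<\infty$. The semiample divisor defines a morphism $\psi\colon X\to S$ with $\psi_*\Ou_X=\Ou_S$, and an ample $\Q$-divisor $H_S$ such that
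\[
N=\epsilon(K_X+\Delta)-\psi^*H_S\equiv0 .
\]
By Lemma \ref{pic}, $\Ou_X(mN)\simeq u^*\beta$ for some $m>0$, some morphism $u\colon X\to A_1$ to an abelian variety and some $\beta\in\Pic^0(A_1)$. For the first assertion it suffices to show that we can choose $u$ to factor through $S$. Indeed, $\epsilon(K_X+\Delta)$ is then $\Q$-linearly equivalent to the pull-back of an ample divisor.

The generic fiber $(X_\eta,\Delta_\eta)$ of $\psi$ satisfies $(*)$ over $K(S)$, and $K_{X_\eta}+\Delta_\eta\equiv0$. By Theorem \ref{torsion}, after replacing $\beta$ by a power we may assume that $u^*\beta$ is trivial on $X_\eta$. We may also assume that the closure of the group generated by $\beta$ is an abelian subvariety of $\widehat{A_1}$. Replacing $A_1$ by the dual of this subvariety, we arrange that the powers of $\beta$ are dense in $\widehat{A_1}$. Then all of $\widehat{A_1}$ pulls back trivially to $X_\eta$. Hence $u$ contracts every curve of $X_\eta$, and $u^*H$ is trivial on $X_\eta$ for a very ample divisor $H$ on $A_1$.

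Let $S^\circ\subset S$ be any non-empty affine open subset. Consider
\[
\pi=(u,\psi)\colon\psi^{-1}(S^\circ)\longrightarrow A_1\times S^\circ .
\]
If $B$ is ample on $X$, then for every integer $t$ the divisor $B-tu^*H$ is $\pi$-ample. It is also $\Q$-effective on $\psi^{-1}(S^\circ)$, because it is ample on $X_\eta$ and $S^\circ$ is affine. As $K_X+\Delta$ is numerically trivial over $S$, Theorem \ref{effnef} shows that $B-tu^*H$ is nef over $S^\circ$ for all $t$. So $u$ contracts every curve in every fiber of $\psi$. Since $\psi_*\Ou_X=\Ou_S$, it factors through $S$.

Now let $\epsilon=-1$. The group $G$ acts linearly on the spaces $H^0(X,-m(K_X+\Delta))$, and these actions are trivial because $G$ has only constant global functions. Hence $\psi$ is $G$-invariant. The maximal torus of $G$ therefore acts on $(X_\eta,\Delta_\eta)$, and it acts trivially by Lemma \ref{notorus}. So $G$ is an abelian variety, and Theorem \ref{homog}(3) applies.
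\end{proof}

\subsection{Degenerate fibers}

Since Section \ref{s2} was written over a base, homogeneity passes from the generic fiber of a family to all of its fibers.

\begin{thm}\label{fibers}
Let $[K:K^p]<\infty$, and let $\psi\colon X\to S$ be a flat projective morphism to a regular variety with $\psi_*\Ou_X=\Ou_S$. Suppose that $(X,\Delta)$ is strongly $F$-regular and that $-(K_X+\Delta)$ is nef over $S$. Let $f\colon X\to\cA$ be an $S$-morphism to an abelian scheme.

Then for every geometric point $s$ of $S$ there is a semi-abelian variety acting on $X_s$ such that $(X_s)_{\red}\to\cA_s$ is equivariant and its image is a single orbit. In particular, all the irreducible components of $X_s$ map onto the same translate of an abelian subvariety.
\end{thm}
\begin{proof}
We may assume that $S$ is affine, that the fibers of $\psi$ have positive dimension, and that the dual abelian scheme $\widehat{\cA}$ has a relatively very ample divisor $H$. We may also enlarge the field of $s$ to make it uncountable.

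Define $\cB$ on $X\times_S\widehat{\cA}$ as in Section \ref{s3}, starting from a $\psi$-ample divisor $B$. Proposition \ref{key} provides a $\Q$-divisor $D$ over the separable closure of $K(S)$. Its numerical class is Galois invariant by (\ref{limit}). So after averaging its conjugates and taking the closure, we may assume that $D$ is a $\Q$-divisor on the regular scheme $\widehat{\cA}$.

Let $L$ be a multiple of $\cB-\pi^*D$ as before. For rational $\varepsilon>0$, the divisor $L+\varepsilon\pi^*H$ is ample on the generic fiber over $S$, and hence $\Q$-effective. By Theorem \ref{effnef} it is nef over $S$, and therefore so is $L$.

For $m\gg0$ the sheaf $\pi_*\Ou(mL)$ is a vector bundle whose formation commutes with base change. It is nef on $\widehat{\cA}_s$ by Corollary \ref{nefimage}. Its degree with respect to $H$ is zero on the generic fiber by Proposition \ref{flat}, hence also on $\widehat{\cA}_s$. So it is numerically flat there.

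Lemma \ref{tannaka}, with $\mathcal J=\Ou_{X_s}$, now gives the hypothesis of Lemma \ref{orbit} for $X_s$, as in the proof of Theorem \ref{twists}. This proves the first assertion. The second follows because a connected group preserves each irreducible component.
\end{proof}

\end{document}
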